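\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\title[Erosion for Monotone Cellular Automata]{Erosion for Multidimensional
Monotone Cellular Automata: A Freidlin--G\"artner Criterion and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we consider the eroder problem for monotone cellular automata
with linearly ordered states: does every finitely supported configuration die
out? Toom solved it for two states and Galperin in one dimension. We prove that
it is undecidable in every dimension $N\geqslant3$, already for a fixed number
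of states, and $\Pi^0_2$-complete for $N\geqslant4$.

Our criterion for linear erosion rests on spreading sets that need not contain the origin. In every
dimension, erosion takes place in linear time exactly when certain
Freidlin--G\"artner sets are empty, and this condition is decidable. When such a
set is nonempty but flat, the survival of its level can depend on an arbitrary
computation, carried out at the linear scale by Minkowski sums with biased
spreading sets.
\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the extinction of solutions to the recursion
\begin{equation}\label{equation}
u_{t+1}=F[u_t],\qquad F[u](x):=f\big((u(x+y))_{y\in Y}\big),\quad x\in\Z^N,
\end{equation}
where $u_t$ takes values in $\{0,1,\dots,m\}$ and $Y\subset\Z^N$ is finite. The
local rule $f:\{0,\dots,m\}^Y\to\{0,\dots,m\}$ satisfies
\begin{itemize}
\item[(F):] $f$ is nondecreasing in each argument and $f(0,\dots,0)=0$.
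\end{itemize}
No symmetry is required. We call $F$ a \emph{monotone automaton}. By
comparison, among the data supported in the ball $B_R$, the last to die is
$u_0=m\one_{B_R}$. Let $T(R)\in[0,+\infty]$ be the first time at which this
solution vanishes identically.

\begin{definition}
The automaton $F$ is an \emph{eroder} if $T(R)<+\infty$ for every $R$, and a
\emph{linear eroder} if $T(R)=O(R)$ as $R\to+\infty$.
\end{definition}

The classical theory consists of two results from 1976. For $m=1$ and any $N$,
Toom \cite{T1976} characterized eroders by the emptiness of an intersection of
convex sets; he later showed that they are exactly the binary monotone automata
whose zero state is stable under small noise \cite{T1980}. For $N=1$ and any
$m$, Galperin \cite{G1976} characterized eroders by comparing the speeds of left
and right edges. Both criteria can be checked by an algorithm. Without
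monotonicity there is no such algorithm, as shown by Petri \cite{P1987}.

The case $N\geqslant2$, $m\geqslant2$ has resisted. De Menezes and Toom
\cite{MT2006} found a planar eroder that is not linear. De Santana, Ramos and
Toom \cite{SRT2015} used directional speeds to give sufficient conditions for
three states in the plane. G\'acs and T\"orm\"a \cite{GT2022} characterized the
one-dimensional eroders that withstand noise, and recorded that no
characterization of multidimensional eroders had been found. To the best of our
knowledge, the following problem has remained open: is there an algorithm that
recognizes eroders among monotone automata with linearly ordered states?

We approach it through the theory of front propagation. There, the planar speeds
$c(e)$ determine the spreading set
\begin{equation}\label{FG}
\mathcal S=\{v:\ v\cdot e\leqslant c(e)\text{ for every }e\in\mathbb S^{N-1}\},
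\end{equation}
see \cite{FG1979,W1978,W1982,R2017}, and \cite{GR2025} for multistable
equations. A large initial support $U$ grows like the Minkowski sum
$U+t\mathcal S$ \cite{HR}. For asymmetric nonlocal diffusion, Guo, Li and Liu
\cite{GLL2026} observed that this description should be kept even when
$0\notin\mathcal S$, provided that one centers the geometry at a drift
$\mathbf p\in\mathcal S$. We use their point of view for linear erosion: following a point of
$\mathcal S$ gives the criterion. Coupling several
populations, whose spreading sets are prescribed points and segments away from
the origin, gives a negative answer to the problem above.

\subsection*{Notations}
We write $B_R(x)$ for the closed Euclidean ball, $B_R:=B_R(0)$, $[a,b]$ for a
closed segment, and $e_1,e_2,\dots$ for the coordinate vectors. Sums of sets are
Minkowski sums. We fix $r\geqslant1$ with $Y\subset B_r$. For $U\subset\Z^N$,
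let $U_\rho:=\{x\in\R^N: B_\rho(x)\cap\Z^N\subset U\}$.

\subsection*{Outline of the paper}
Section~\ref{main} contains the results and some examples. In
Section~\ref{prelim} we study planar solutions and show how to trade the linear
order of the states for one space dimension. The theorems are proved in
Section~\ref{proofs}.

\section{Main Results}\label{main}
Formula \eqref{equation} also defines an operator on functions on $\R^N$. It
commutes with all translations and with restriction to $\Z^N$. For
$1\leqslant b\leqslant m$, let $F_b:=\min\{F,b\}$, acting on functions with
values in $\{0,\dots,b\}$. The level $b$ is \emph{admissible} if
$f(b,\dots,b)\geqslant b$.

\begin{proposition}\label{speeds}
Assume {\rm(F)} and let $b$ be admissible. For $e\in\mathbb S^{N-1}$, the set
where $F_b^t[b\one_{\{x\cdot e\leqslant0\}}]=b$ is a half-space
$\{x\cdot e\leqslant\theta_b(t,e)\}$, and
\begin{equation}\label{deviation}
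|\theta_b(t,e)-t\,c_b(e)|\leqslant2br,\qquad
c_b(e)=\max_\sigma\min_\tau\,w_{\sigma\tau}\cdot e .
\end{equation}
Here $(w_{\sigma\tau})$ is a finite family of rational vectors in $B_r$ that can
be computed from $f$.
\end{proposition}

If $b$ is admissible, let $\mathcal S_b$ be the set \eqref{FG} with $c=c_b$.
Otherwise let $\mathcal S_b:=\varnothing$.

\subsection{Linear Erosion}
Our first result extends the criteria of Toom and Galperin to all $N$ and $m$,
as far as linear erosion is concerned.

\begin{theorem}[\textbf{Criterion for linear erosion}]\label{th1}
Assume {\rm(F)}.
\begin{itemize}
\item[(i)] If $\mathcal S_b=\varnothing$ for every $b$, then $F$ is a linear
eroder.
\item[(ii)] If $\mathcal S_b\neq\varnothing$ for some $b$, then
$\liminf_{R\to+\infty}R^{-3/2}T(R)>0$.
\item[(iii)] For every compact $C\subset\operatorname{int}\mathcal S_b$, there
are $\rho,t_0$ such that, for all $U\subset\Z^N$ and $t\geqslant t_0$,
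\[
F^t[b\one_U]\geqslant b\quad\text{on }(U_\rho+tC)\cap\Z^N .
\]
In particular, $F$ is not an eroder if some $\mathcal S_b$ has an interior
point.
\end{itemize}
Moreover, there is an algorithm that decides whether $F$ is a linear eroder.
\end{theorem}

\subsection{Erosion in Arbitrary Time}
Theorem~\ref{th1} leaves only the case in which some $\mathcal S_b$ is nonempty
and none has an interior point. Our main result shows that this case cannot be
resolved by any effective criterion.

\begin{theorem}[\textbf{Undecidability of the eroder problem}]\label{th2}
There is an integer $m$ such that, for every $N\geqslant3$, no algorithm decides
from $(Y,f)$ satisfying {\rm(F)} whether $F$ is an eroder. This remains true for
rules with $f(j,\dots,j)=j$ for all $j$.
\end{theorem}

The property ``for every $R$ there is $t$ with $F^t[m\one_{B_R}]\equiv0$''
belongs to the class $\Pi^0_2$ of the arithmetical hierarchy. With one more
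dimension, this upper bound is exact.

\begin{theorem}[\textbf{Exact complexity}]\label{th3}
For every $N\geqslant4$, the set of triples $(m,Y,f)$ that satisfy {\rm(F)} and
define an eroder is $\Pi^0_2$-complete.
\end{theorem}

For $N=2$ we obtain only Theorem~\ref{th1}. Whether general erosion is decidable
in the plane is not settled here.

The usual simulations of Turing machines do not apply to \eqref{equation}.
Enlarging the initial support thickens every later pattern, so information
cannot be kept in single sites. We store an integer in the limit of $x/t$
instead. Computing by straight motions between segments is an idea from the
theory of hybrid systems \cite{AMP1995}, and checking a guess on a separate
branch is a standard device for games with counters. Two further ingredients are
specific to our problem. All parts of the computation are made to depend on one
source, so that they die with it. The linear order is then obtained by stacking
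copies of the system, which are destroyed one after another.

\subsection{Examples}
Let $m=1$ and identify a configuration with its support $X$. The rule
$X\mapsto X+V$, with $V$ finite, has $\mathcal S_1=\conv V$. Hence every point
or segment with integer endpoints is a spreading set. These biased rules will
serve as tests in the proof of Theorem~\ref{th2}.

For Toom's majority rule on $Y=\{0,e_1,e_2\}$, the speed $c_1(e)$ is the median
of $0$, $-e\cdot e_1$ and $-e\cdot e_2$. The directions $-e_1$, $-e_2$ and
$(e_1+e_2)/\sqrt2$ impose $v_1\geqslant0$, $v_2\geqslant0$ and
$v_1+v_2\leqslant-1$. Thus $\mathcal S_1=\varnothing$, and Theorem~\ref{th1}
recovers its linear erosion.

\section{Preliminaries}\label{prelim}
We use the theorem of Ehrenfeucht and Mycielski \cite{EM1979}: if two players
alternately move a token along the edges of a finite bipartite graph with real
weights and no dead ends, and the payoff is the long-run average weight, then
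the game has a value, and each player has an optimal strategy that depends only
on the current vertex. The estimate in \eqref{deviation} follows from it as in
\cite{ZP1996}.

\begin{proof}[Proof of Proposition~\ref{speeds}]
For $1\leqslant j\leqslant b$, let
$\mathcal P_j:=\{P\in\{0,\dots,b\}^Y:f(P)\geqslant j\}$. This set is nonempty
because $b$ is admissible, and it does not contain $0$. By induction, the planar
solution is at least $j$ exactly on $\{x\cdot e\leqslant\theta_j(t,e)\}$, where
$\theta_j(0,e)=0$ and
\[
\theta_j(t+1,e)=\max_{P\in\mathcal P_j}\ \min_{y\in Y,\ P(y)\geqslant1}
\big(\theta_{P(y)}(t,e)-y\cdot e\big).
\]
Therefore $\theta_j(t,e)$ is the value of $t$ rounds of the following game. At
$j$, the maximizer chooses $P\in\mathcal P_j$. The minimizer chooses $y$ with
$P(y)\geqslant1$ and pays $-y\cdot e$, and the token moves to $P(y)$. The graph
of this game does not depend on $e$.

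Given positional strategies $\sigma,\tau$, the play from $b$ ends in a cycle.
Let $w_{\sigma\tau}$ be the mean of $-y$ over this cycle. By \cite{EM1979}, the
average payoff per round from $b$ has the value $c_b(e)$ given in
\eqref{deviation}. Against an optimal $\sigma$, every reachable cycle has mean
at least $c_b(e)$. Removing cycles from a play of $t$ rounds leaves fewer than
$b$ rounds. Since $|y\cdot e|\leqslant r$ and $|c_b(e)|\leqslant r$, we get
$\theta_b(t,e)\geqslant tc_b(e)-2br$. An optimal $\tau$ gives the upper bound in
the same way.
\end{proof}

Comparing a large ball with half-spaces, as in \cite{W1978,W1982}, we can follow
it along any drift $\mathbf p\in\mathcal S_b$.

\begin{lemma}\label{ball}
Let $\delta\geqslant0$, $B_\delta(\mathbf p)\subset\mathcal S_b$, $n\geqslant1$
and $\rho\geqslant2nr$. Then $F_b^n[b\one_{B_\rho}]=b$ on
$B_{\rho'}(n\mathbf p)$, where $\rho':=\rho+n\delta-2br-n^2r^2/\rho$.
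\end{lemma}

\begin{proof}
Let $x\in B_{\rho'}(n\mathbf p)$. The value at $x$ depends only on the datum in
$B_{nr}(x)$. If $|x|\leqslant\rho-nr$, it equals $b$ by admissibility.
Otherwise, put $e:=x/|x|$ and $\kappa:=n^2r^2/\rho\leqslant\rho$. If
$x'\in B_{nr}(x)$ and $x'\cdot e\leqslant\rho-\kappa$, then
$x'\cdot e\geqslant0$ and
\[
|x'|^2\leqslant(\rho-\kappa)^2+n^2r^2\leqslant\rho^2 .
\]
So on $B_{nr}(x)$ the datum is at least
$b\one_{\{x'\cdot e\leqslant\rho-\kappa\}}$. Since
$\mathbf p\cdot e+\delta\leqslant c_b(e)$, \eqref{deviation} gives
$x\cdot e\leqslant n\mathbf p\cdot e+\rho'\leqslant\rho-\kappa+\theta_b(n,e)$.
The conclusion follows by comparison.
\end{proof}

We next introduce systems whose components need not be nested. A \emph{layered
system} with $m$ types on a lattice $L\simeq\Z^d$ is a map $G=(G_1,\dots,G_m)$
acting on tuples $X=(X_1,\dots,X_m)$ of subsets of $L$, where each $G_j(X)$ is
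formed by unions and intersections of finitely many translates of the $X_i$.
Such a map is monotone and fixes the empty tuple. It is an \emph{eroder} if
every tuple of finite sets eventually becomes empty. We call it \emph{graded} if
\begin{itemize}
\item[(G1):] $G_m(X)\subset X_m$ and $G_m(L,\dots,L)=L$;
\item[(G2):] for each $j<m$, we have $G_j(X)=E_j(X_j)$ whenever
$X_i=\varnothing$ for all $i>j$. Here $E_j$ fixes $\varnothing$ and $L$, and its
iterates take every finite set to $\varnothing$.
\end{itemize}
In a graded system, if all types above $j$ are empty, they stay empty. Applying
(G2) for $j=m-1,\dots,1$, we see that a graded system is an eroder as soon as
type $m$ dies out for every finite initial tuple.

\begin{proposition}\label{lift}
From a graded system $G$ with $m$ types on $L\simeq\Z^d$, one can compute a
monotone automaton $F$ on $L\times\Z\simeq\Z^{d+1}$ with states
$\{0,\dots,m\}$. It fixes all constant configurations, and it is an eroder if
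and only if $G$ is.
\end{proposition}

\begin{proof}
For a configuration $u$ and $z\in\Z$, define the \emph{slice} $X^z[u]$ by
\[
X^z_j[u]:=\{x\in L:\ u(x,z-j)\geqslant j\},\qquad1\leqslant j\leqslant m,
\]
and set
\[
F[u](x,z):=\max\{j:\ x\in G_j(X^{z+j}[u])\},\qquad\max\varnothing:=0 .
\]
This rule is local and translation invariant, and it satisfies (F). If
$u\equiv j\geqslant1$, every slice is full in the types up to $j$ and empty in
the others, so $F[u]\equiv j$ by (G1) and (G2). Along a solution, the slices
$X^z(t):=X^z[u_t]$ satisfy
\begin{equation}\label{slices}
X^z_j(t+1)=\bigcup_{i\geqslant j}G_i\big(X^{z+i-j}(t)\big).
\end{equation}
In particular $X^0(t+1)\supset G(X^0(t))$. Every finite tuple is contained in
$X^0[m\one_{B_R}]$ for large $R$. Hence, if $G$ is not an eroder, neither is
$F$.

Suppose that $G$ is an eroder and that $u_0$ has finite support. At each time,
finitely many slices are nonempty, and they are finite. If all slices above $z$
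are empty, then by \eqref{slices} they stay empty, and slice $z$ evolves exactly
by $G$. So it becomes empty in finite time. By downward induction, for every
$z_0$ there is a time after which all slices $z\geqslant z_0$ are empty.

On the other hand, \eqref{slices} and (G1) give $X^z_m(t+1)\subset X^z_m(t)$.
Thus type $m$ never appears below some slice $z_0$, and it eventually disappears
from all slices. Finally, once the types above $j$ have disappeared from all
slices, \eqref{slices} reads $X^z_j(t+1)=E_j(X^z_j(t))$, so type $j$ disappears
as well. Therefore $u_t\equiv0$ for large $t$.
\end{proof}

Finally, we recall Conway's model of computation. A \emph{Fractran program} is a
finite list of positive fractions. One step multiplies the current positive
integer $n$ by the first fraction that gives an integer, and the program halts
if there is none. We need two known facts.

\begin{proposition}[\cite{C1987,EGH2009}]\label{fractran}
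\leavevmode
\begin{itemize}
\item[(i)] There is a Fractran program for which the set of inputs on which it
halts is undecidable.
\item[(ii)] The set of Fractran programs that halt on every positive integer is
$\Pi^0_2$-complete.
\end{itemize}
\end{proposition}

Let $\ell$ be the product of the denominators. The fraction used at $n$ depends
only on $n$ modulo $\ell$. So a program is described by a set
$I\subset\{0,\dots,\ell-1\}$ and positive rationals $(a_i)_{i\in I}$: it sends
$n$ to $a_in$ if $n\equiv i\pmod\ell$ with $i\in I$, and halts otherwise.

\section{Proofs}\label{proofs}
\subsection{Linear Erosion}
\begin{proof}[Proof of Theorem~\ref{th1}]
We first prove (i). Consider an orbit of $F_b$ starting below $b\one_{B_R}$,
with $R\geqslant1$. If $b$ is not admissible, level $b$ is absent for all
$t\geqslant1$. If $b$ is admissible, the function
$h(v):=\max_{|e|=1}(v\cdot e-c_b(e))$ is continuous and at least $|v|-r$. It is
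positive because $\mathcal S_b=\varnothing$. Hence $\gamma:=\min h>0$. If the
orbit equals $b$ at a point $x$ at time $t\geqslant1$, comparison with planar
solutions gives
\[
x\cdot e\leqslant R+tc_b(e)+2br\quad\text{for every }e .
\]
Thus $\gamma t\leqslant t\,h(x/t)\leqslant R+2br$.

In both cases, level $b$ is absent at all times after some $t_1=O(R)$. From then
on the orbit is an orbit of $F_{b-1}$, starting from a configuration supported
in $B_{R+rt_1}$. Downward induction from $b=m$ gives $T(R)=O(R)$.

For (ii), take $\mathbf p\in\mathcal S_b$, and put $n:=\lfloor\sqrt R\rfloor$
and $A:=2br+2r^2$, with $R$ large. By Lemma~\ref{ball} with $\delta=0$, a ball
of level $b$ and radius $\rho\in[R/2,R]$ moves by $n\mathbf p$ in $n$ steps and
loses at most $A$ in radius. After $\lfloor R/(2A)\rfloor$ such blocks of steps,
its radius is at least $R/2$, so it contains a lattice point. As
$F\geqslant F_b$, we get $T(R)>n\lfloor R/(2A)\rfloor$.

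For (iii), choose $\delta>0$ with $C+B_\delta\subset\mathcal S_b$, an integer
$t_0\geqslant(2br+1)/\delta$, and $\rho:=4t_0^2r^2$. Lemma~\ref{ball} gives
$F_b^n[b\one_{B_\rho}]\geqslant b\one_{B_\rho(n\mathbf p)}$ for
$\mathbf p\in C$ and $t_0\leqslant n<2t_0$. Every $t\geqslant t_0$ is a sum of
such integers, so the inequality holds with $t$ in place of $n$. Translating by
the points of $U_\rho$ proves the inclusion. If $U$ is the set of lattice points
in $B_{\rho+\sqrt N}$, then $U_\rho+t\mathbf p$ always contains a lattice point,
so $F$ is not an eroder.

By (i) and (ii), $F$ is a linear eroder if and only if, for each admissible $b$
and each $v$, there is a unit vector $e$ with $v\cdot e>c_b(e)$. By
\eqref{deviation}, this is a first-order sentence about the ordered field $\R$
with computable rational coefficients. It is decidable by Tarski's theorem.
\end{proof}

\subsection{Undecidability in Dimension Three}
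Fix a Fractran program $(\ell,I,(a_i))$ and an input $n_0\geqslant1$. We
construct a graded system in the plane that is an eroder if and only if the
program halts on $n_0$.

\medskip
\textit{Step 1. Arithmetic on a segment.}
In $\R^2$, let $\Delta:=\conv\{0,e_1,e_2\}$ and $\Sigma:=[e_1,e_2]$. A number
$n\geqslant0$ is represented by the point
\[
\pi(n):=\frac{e_1+ne_2}{1+n}\in\Sigma .
\]
An \emph{operation} $\omega$ consists of an index $k\in\{1,2\}$, a linear form
$\lambda$ and a segment $D_\omega\subset\Sigma$, taken from the following list,
where $a$ is a positive rational and $j$ is a positive integer:
\[
\begin{array}{l|ccc}
 & k&\lambda(\xi)&D_\omega\\ \hline
\text{multiply by }a\leqslant1&2&(1-a)\xi_2&\Sigma\\
\text{multiply by }a>1&1&(1-1/a)\xi_1&\Sigma\\
\text{subtract }j&2&j\xi_1&[\pi(j),e_2]
\end{array}
\]
On $D_\omega$ we have $0\leqslant\lambda(\xi)\leqslant\xi_k$ and
$\lambda(\xi)<1$. For $\xi\in D_\omega$, define
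\[
\iota_\omega(\xi):=\frac{\xi-\lambda(\xi)e_k}{1-\lambda(\xi)/2}
\in\Delta\setminus\{0\},\qquad
g_\omega(\xi):=\frac{\xi-\lambda(\xi)e_k}{1-\lambda(\xi)}\in\Sigma .
\]
Then $g_\omega(\pi(n))$ equals $\pi(an)$ for a multiplication and $\pi(n-j)$ for
a subtraction. Since
$\xi=\frac{\lambda(\xi)}2\,2e_k+\big(1-\frac{\lambda(\xi)}2\big)\iota_\omega(\xi)$,
we have
\begin{equation}\label{rays}
\xi\in[2e_k,\iota_\omega(\xi)],\qquad\iota_\omega(\xi)\in[0,g_\omega(\xi)] .
\end{equation}
The map $\iota_\omega$ is projective with positive denominator on $D_\omega$.
Hence $\Sigma_\omega:=\iota_\omega(D_\omega)$ is a segment with rational
endpoints.

\medskip
\textit{Step 2. The layered system.}
Type $m$ is the \emph{source} and type $m-1$ is the \emph{trail}. The others,
numbered in any order, are the \emph{working types}. A working type $q$ has a
set $V_q$ of one or two velocities and an \emph{exit formula} $\varphi_q$, which
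is a union of intersections of working components. We may evaluate $\varphi_q$
on any family of subsets of $\R^2$. The working types are as follows.

\begin{itemize}
\item[1.] \emph{Tests.} For $\sigma$ equal to $\Sigma$, to $\pi(n_0)$, to
$\pi(i)$ with $i\in I$, or to $\Sigma_\omega$ for an operation used below, there
is a separate type $\langle\sigma\rangle$. Its velocities are the endpoints of
$\sigma$, and its exit formula is empty.

\item[2.] \emph{Instructions.} An instruction with operation $\omega$ and
\emph{continuation} $\psi$ is a pair of types $q,q'$ with
\[
\begin{aligned}
V_q&=\{2e_k\},&\varphi_q(X)&=X_{\langle\Sigma_\omega\rangle}\cap X_{q'},\\
V_{q'}&=\{0\},&\varphi_{q'}(X)&=X_{\langle\Sigma\rangle}\cap\psi(X).
\end{aligned}
\]
For each $i\in I$ there are two instructions. The pair $C_i,C_i'$ subtracts
$\ell$ and has continuation $\chi_i$. The pair $A_i,A_i'$ multiplies by $a_i$
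and has continuation $\Phi$. Here
\[
\chi_i(X):=X_{\langle\pi(i)\rangle}\cup X_{C_i},\qquad
\Phi(X):=\bigcup_{i\in I}\big(\chi_i(X)\cap X_{A_i}\big).
\]

\item[3.] \emph{Start.} There are two types $s_1,s_2$ with
\[
\begin{aligned}
V_{s_1}&=\{-e_1\},&\varphi_{s_1}(X)&=X_{s_2},\\
V_{s_2}&=\{-e_2\},&\varphi_{s_2}(X)&=X_{\langle\pi(n_0)\rangle}\cap\Phi(X).
\end{aligned}
\]
\end{itemize}
The number $m$ of types depends on the program but not on $n_0$.

Let $L:=M^{-1}\Z^2$, where $M$ is a common denominator of all velocities, and
let $Q_\rho:=L\cap[-\rho,\rho]^2$. For each working type, fix $v_q\in V_q$.
Define
\begin{align}
G_m(X)&:=X_m\cap X_{s_1},\label{source}\\
G_{m-1}(X)&:=(X_m+Q_1)\cup E_{m-1}(X_{m-1}),\label{trail}\\
G_q(X)&:=\Big(X_{m-1}\cap\big((X_q+V_q)\cup(\varphi_q(X)+Q_5)\big)\Big)
\cup E_q(X_q),\label{working}
\end{align}
where
\[
E_{m-1}(W):=\bigcup_{k=1}^2\big((W+e_k)\cap(W+2e_k)\big),\qquad
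E_q(W):=(W+v_q)\cap(W+v_q+e_1).
\]
The terms $E_q$ are there only to make the constant states stationary. If
$x_1+x_2\in[\alpha,\beta]$ on $W$, then $x_1+x_2\in[\alpha+2,\beta+1]$ on
$E_{m-1}(W)$. Similarly, $E_q$ shortens the range of $x_1$ by at least $1$.
Hence these maps erase finite sets, and $G$ is graded.

\medskip
\textit{Step 3. The linear scale.}
Let $X(t)=G^t(X(0))$ with $X(0)$ finite. For a working type $q$, let $K_q$ be
the set of all limits of $x_j/t_j$ with $x_j\in X_q(t_j)$ and $t_j\to+\infty$.

\begin{lemma}\label{limit}
If $\xi\in K_q$, then either $\xi\in\conv V_q$, or $\xi\in[v,\eta]$ for some
$v\in\conv V_q$ and $\eta\in\varphi_q(K)$. In particular,
$K_{\langle\sigma\rangle}\subset\sigma$ for every test.
\end{lemma}

\begin{proof}
Let $x_j\in X_q(t_j)$ with $x_j/t_j\to\xi$. By \eqref{working},
\[
X_q(t+1)\subset(X_q(t)+V_q)\cup(\varphi_q(X(t))+Q_5).
\]
Apply this inclusion backward in time, until the second alternative occurs or
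time $0$ is reached. We obtain
\[
x_j=y_j+(t_j-\tau_j)v_j+O(1),\qquad v_j\in\conv V_q,\quad
0\leqslant\tau_j\leqslant t_j,
\]
where either $y_j\in\varphi_q(X(\tau_j))$, or $\tau_j=0$ and $y_j\in X_q(0)$.
Since $G$ has finite range, $|y_j|=O(1+\tau_j)$. Along a subsequence,
$v_j\to v$ and $\tau_j/t_j\to\alpha\in[0,1]$.

If $\alpha=0$, then $\xi=v$. If $\alpha>0$, then $\tau_j\to+\infty$. Along a
further subsequence, $y_j/\tau_j\to\eta$ and all $y_j$ belong to the same
intersection in the formula $\varphi_q$. Hence $\eta\in\varphi_q(K)$ and
$\xi=(1-\alpha)v+\alpha\eta$.
\end{proof}

\begin{lemma}\label{instruction}
Let $q,q'$ be an instruction with operation $\omega$ and continuation $\psi$. If
$\xi\in\Sigma\cap K_q$, then $\xi\in D_\omega$ and $g_\omega(\xi)\in\psi(K)$.
\end{lemma}

\begin{proof}
As $\xi\neq2e_k$, Lemma~\ref{limit} gives $\tilde\xi\in D_\omega$ such that
$\iota_\omega(\tilde\xi)\in K_{q'}$ and
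$\xi\in[2e_k,\iota_\omega(\tilde\xi)]$. By \eqref{rays}, this segment also
contains $\tilde\xi$. It meets the line $\{x_1+x_2=1\}$ at most once, because
$2e_k$ is not on that line. Thus $\tilde\xi=\xi$.

As $\iota_\omega(\xi)\neq0$, Lemma~\ref{limit} applied to $q'$ gives
$\eta\in\Sigma\cap\psi(K)$ with $\iota_\omega(\xi)\in[0,\eta]$. The only
positive multiple of $\iota_\omega(\xi)$ in $\Sigma$ is $g_\omega(\xi)$, so
$\eta=g_\omega(\xi)$.
\end{proof}

\begin{lemma}\label{run}
If $n\geqslant1$ is an integer and $\pi(n)\in\Phi(K)$, then the program does not
halt on $n$.
\end{lemma}

\begin{proof}
Let $n'\geqslant0$ be an integer with $\pi(n')\in\chi_i(K)$. By
Lemmas~\ref{limit} and~\ref{instruction}, either $n'=i$, or $n'\geqslant\ell$
and $\pi(n'-\ell)\in\chi_i(K)$. By induction, $n'\equiv i\pmod\ell$.

Now $\pi(n)\in\chi_i(K)\cap K_{A_i}$ for some $i\in I$. Hence
$n\equiv i\pmod\ell$, so the program sends $n$ to $a_in$. By
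Lemma~\ref{instruction}, $\pi(a_in)\in\Phi(K)$, and the argument can be repeated
indefinitely.
\end{proof}

\textit{Step 4. If the program halts on $n_0$, then $G$ is an eroder.}
Suppose that $G$ is not an eroder. As $G$ is graded, there is a finite initial
tuple for which the source never dies. The sets $X_m(t)$ are finite and
nonincreasing, so they have a common point. By \eqref{source}, this point lies
in $X_{s_1}(t)$ for all $t$. Hence $0\in K_{s_1}$.

By Lemma~\ref{limit}, $0\in[-e_1,\eta]$ for some $\eta\in K_{s_2}$. Such a point
$\eta$ is a nonnegative multiple of $e_1$, so $\eta\neq-e_2$. A second
application of Lemma~\ref{limit} yields
\begin{equation}\label{nonempty}
\varphi_{s_2}(K)\neq\varnothing .
\end{equation}
Since $K_{\langle\pi(n_0)\rangle}\subset\{\pi(n_0)\}$, we get
$\pi(n_0)\in\Phi(K)$. By Lemma~\ref{run}, the program does not halt on $n_0$.

\medskip
\textit{Step 5. If the program does not halt on $n_0$, then $G$ is not an
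eroder.}
Let $n_0,n_1,\dots$ be the infinite run. We first define sets
$H_q\subset\Delta$. For a test, put $H_{\langle\sigma\rangle}:=\sigma$. For an
instruction $q,q'$ with operation $\omega$, put
\begin{equation}\label{H}
H_q:=\bigcup_{n\in\mathcal N_q}[\pi(n),\iota_\omega(\pi(n))],\qquad
H_{q'}:=\bigcup_{n\in\mathcal N_q}[\iota_\omega(\pi(n)),g_\omega(\pi(n))],
\end{equation}
where
\[
\mathcal N_{C_i}:=\{i+\ell,i+2\ell,\dots\},\qquad
\mathcal N_{A_i}:=\{n_j:\ n_j\equiv i\ (\mathrm{mod}\ \ell)\}.
\]
Finally, put $\zeta:=e_1/(1+2n_0)$, $H_{s_1}:=[0,\zeta]$ and
$H_{s_2}:=[\zeta,\pi(n_0)]$. Note that $0\in[-e_1,\zeta]$ and
$\zeta\in[-e_2,\pi(n_0)]$.

By construction, $\pi(n)\in\chi_i(H)$ for every integer $n\geqslant0$ congruent
to $i\in I$. Hence $\pi(n_j)\in\Phi(H)$ for every $j$. Together with
\eqref{rays}, this shows that every working type $q$ other than a test has the
following property:
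\begin{equation}\label{property}
\text{for each }\xi\in H_q\text{ there is }\eta\in\varphi_q(H)\text{ with }
\xi\in[v_q,\eta]\text{ and }[\xi,\eta]\subset H_q .
\end{equation}
Indeed, $\eta$ is the second endpoint of a listed segment that contains $\xi$.

For $t\geqslant1$, define a tuple $Z(t)$ of finite sets by
\begin{gather*}
Z_m(t):=\{0\},\qquad
Z_{m-1}(t):=\{x\in L:\ x_1,x_2\geqslant-1,\ x_1+x_2\leqslant t+3\},\\
Z_q(t):=L\cap\big(tH_q+[-1,1]^2\big)\quad\text{for working types }q .
\end{gather*}
We claim that
\begin{equation}\label{sub}
Z(t+1)\subset G(Z(t))\quad\text{for all }t\geqslant1 .
\end{equation}
For the source, this holds because $0\in H_{s_1}$. For the trail, let
$x\in Z_{m-1}(t+1)$. Either $x\in Q_1$, or some coordinate satisfies $x_k>1$,
and then $x-e_k$ and $x-2e_k$ belong to $Z_{m-1}(t)$.

Let $q$ be a working type and $x\in Z_q(t+1)$. Write $x=(t+1)\xi+w$ with
$\xi\in H_q$ and $|w|_\infty\leqslant1$. Since $\xi\in\Delta$, we have
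$x\in Z_{m-1}(t)$. By \eqref{working}, it remains to show that $x$ lies in
$Z_q(t)+V_q$ or in $\varphi_q(Z(t))+Q_5$.

If $q$ is a test with $H_q=[v,v']$, then $(t+1)\xi=\alpha v+\alpha'v'$ with
$\alpha,\alpha'\geqslant0$ and $\alpha+\alpha'=t+1\geqslant2$. One coefficient,
say $\alpha$, is at least $1$, and then $x-v\in Z_q(t)$.

Otherwise, take $\eta$ from \eqref{property} and write
$\xi=\mu v_q+(1-\mu)\eta$ with $\mu\in[0,1]$. If $(t+1)\mu\geqslant1$, then
\[
x-v_q=t\big(\mu'v_q+(1-\mu')\eta\big)+w,\qquad
\mu':=\frac{(t+1)\mu-1}{t}\in[0,\mu].
\]
The point in parentheses lies in $[\xi,\eta]\subset H_q$, so
$x-v_q\in Z_q(t)$. If $(t+1)\mu<1$, then $|v_q-\eta|_\infty\leqslant2$ gives
\[
|x-t\eta|_\infty=|(t+1)\mu(v_q-\eta)+\eta+w|_\infty\leqslant4 .
\]
Choose $x'\in L$ with $|x'-t\eta|_\infty\leqslant1$. Then $x'\in Z_{\tilde q}(t)$
for every type $\tilde q$ with $\eta\in H_{\tilde q}$. Hence
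$x'\in\varphi_q(Z(t))$ and $x\in x'+Q_5$. This proves \eqref{sub}.

By monotonicity, $G^{t-1}(Z(1))\supset Z(t)$ for every $t\geqslant1$, so the
finite tuple $Z(1)$ never dies.

\begin{proof}[Proof of Theorem~\ref{th2}]
Take the program of Proposition~\ref{fractran}(i). From $n_0$, Steps 1 and 2
compute a graded system on $L\simeq\Z^2$ with a fixed number $m$ of types. By
Steps 4 and 5, it is an eroder if and only if the program halts on $n_0$.
Proposition~\ref{lift} turns it into a monotone automaton on $\Z^3$ with the
same property, which fixes all constants. For $N>3$, apply this automaton
independently in each copy of $\Z^3$ in $\Z^3\times\Z^{N-3}$.
\end{proof}

\subsection{Completeness in Dimension Four}
An additional coordinate allows the size of the initial support to bound the
input of the program.

\begin{proof}[Proof of Theorem~\ref{th3}]
Given a Fractran program, we construct a graded system on $L\times\Z$. We use
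the rules \eqref{source}--\eqref{working} in each plane $x_3=h$, with three
changes.
\begin{itemize}
\item[(a)] In \eqref{trail}, $Q_1$ is replaced by $Q_1\times\{-1,0,1\}$, and the
union defining $E_{m-1}$ runs over $k=1,2,3$.
\item[(b)] We add a test $\langle\pi(1)\rangle$ and an instruction $P,P'$ that
subtracts $1$, together with its test $\langle\Sigma_\omega\rangle$. Its
continuation is
\[
\Gamma(X):=X_{\langle\pi(1)\rangle}\cup X_P,
\]
evaluated in the plane $h+1$ instead of $h$.
\item[(c)] The test $\langle\pi(n_0)\rangle$ is removed, and
$\varphi_{s_2}(X):=X_{\langle\Sigma\rangle}\cap\Phi(X)\cap\Gamma(X)$.
\end{itemize}
The system is graded, as one sees by using $x_1+x_2+x_3$ for the trail. We claim
that it is an eroder if and only if the program halts on every positive integer.

Suppose that it is not an eroder, and take a finite initial tuple whose source
survives in some plane $h_0$. Define $K^h$ as in Step 3 from the plane $h$.
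Lemmas~\ref{limit}--\ref{run} hold in each plane with the same proofs, the
continuation of $P,P'$ being read as $\Gamma(K^{h+1})$. A working type can
appear in the plane $h$ only if a working type was present in the plane $h$ or
$h+1$ one step earlier. Hence $K^h$ is empty for all planes above the initial
support.

As in \eqref{nonempty}, there is
$\eta\in\Sigma\cap\Phi(K^{h_0})\cap\Gamma(K^{h_0})$. Let $g$ be the map
$g_\omega$ for the subtraction of $1$. By Lemma~\ref{instruction}, every
$\xi\in\Sigma\cap\Gamma(K^h)$ satisfies either $\xi=\pi(1)$, or
$\xi\in D_\omega$ and $g(\xi)\in\Sigma\cap\Gamma(K^{h+1})$. The second
alternative cannot occur indefinitely, so $g^j(\eta)=\pi(1)$ for some
$j\geqslant0$. Since $g(e_2)=e_2$ and $g(\pi(n))=\pi(n-1)$ for real
$n\geqslant1$, we obtain $\eta=\pi(j+1)$. By Lemma~\ref{run}, the program does
not halt on $j+1$.

Conversely, suppose that the program does not halt on some $n_0$. In the plane
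$0$, take the sets $H_q$ of Step 5. In the planes $0,\dots,n_0-1$, assign to
every test its segment. In the plane $h\in\{0,\dots,n_0-2\}$, define $H_P$ and
$H_{P'}$ by \eqref{H} with $\mathcal N_P=\{n_0-h\}$. All other sets are empty.
Then $\pi(n_0-h)\in\Gamma(H^h)$ for $0\leqslant h\leqslant n_0-1$, so
\eqref{property} holds in every plane. Define $Z_q(t)$ plane by plane as before,
put $Z_m(t):=\{0\}$, and let
\[
Z_{m-1}(t):=\{x\in L\times\Z:\ x_1,x_2,x_3\geqslant-1,\
x_1+x_2+x_3\leqslant t+3+n_0\}.
\]
This set contains $Z_q(t+1)$ for every working type $q$. A point of
$Z_{m-1}(t+1)$ either lies in $Q_1\times\{-1,0,1\}$, or has a coordinate
$x_k>1$, in which case $x-e_k$ and $x-2e_k$ belong to $Z_{m-1}(t)$. The
verification of \eqref{sub} for the source and the working types is unchanged.
Thus the system is not an eroder, and the claim is proved.

By Proposition~\ref{lift}, we have reduced the problem in
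Proposition~\ref{fractran}(ii) to the eroder problem on $\Z^4$. Additional
coordinates are treated as in the proof of Theorem~\ref{th2}. Membership in
$\Pi^0_2$ was noted in Section~\ref{main}.
\end{proof}

\end{document}
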